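\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\evec}{\mathsf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Recognizing Hoffman--London graphs]{On the hardness of recognizing Hoffman--London graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $H$ is Hoffman--London if, among the trees of each order, the path has the fewest homomorphisms to $H$. Csikv\'ari and Lin asked for a characterization of these graphs. We prove that recognizing them is coNP-hard, even for connected bipartite graphs, so that no good characterization exists unless $\mathrm{NP}=\mathrm{coNP}$. The proof converts the count of homomorphisms into a cost minimization problem on the tree. The same method shows that every tree is contained in all large minimizers for a suitable $H$.
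\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}
The subject of this paper is the problem of Csikv\'ari and Lin \cite{CL14} on the graphs $H$ for which paths minimize the number of $H$-colorings among trees. We first describe the problem and what is known about it.

Let $H$ be a finite graph, possibly with loops. An \emph{$H$-coloring} of a tree $T$ is a homomorphism from $T$ to $H$, that is, a map $V(T)\to V(H)$ sending edges to edges. We write $\hom(T,H)$ for the number of such maps and $P_n$ for the path on $n$ vertices. A tree is a \emph{minimizer} for $H$ if no tree of the same order has fewer $H$-colorings. Following \cite{GMMNR}, we call $H$ \emph{Hoffman--London} if
\begin{equation} \label{eq:HL}
\hom(P_n,H)\le \hom(T,H) \quad\text{for every $n$ and every tree $T$ of order $n$,}
\end{equation}
and \emph{strongly Hoffman--London} if, in addition, equality forces $T=P_n$.

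The name refers to the inequality of Hoffman \cite{Hoffman} and London \cite{London}, by which a path never has more $H$-colorings than the star of the same order. Sidorenko \cite{Sidorenko} showed that the star has the most $H$-colorings among all trees, whatever $H$ is. At the other extreme, Prodinger and Tichy \cite{PT} proved \eqref{eq:HL} for the target that counts independent sets. However, Leontovich \cite{Leontovich} discovered that \eqref{eq:HL} can fail, already for $n=7$; see also \cite{CL14}. This led Csikv\'ari and Lin \cite[Problem 6.2]{CL14} to ask for a characterization of the graphs satisfying \eqref{eq:HL}. The question was raised again by Engbers and Galvin \cite[Question 6.1]{EG} and by Galvin, Marmorino, McMillon, Nir and Redlich \cite{GMMNR}.

Progress so far consists of sufficient conditions and counterexamples. Several families of Hoffman--London graphs are given in \cite{CL14,CL15,EG}. The paper \cite{GMMNR} provides a criterion in terms of the orbits of the automorphism group of $H$ and treats all targets with at most three vertices. In the opposite direction, Galvin, McMillon, Nir and Redlich \cite{GMNR} recently found a single graph for which no sufficiently long path is a minimizer. Inequalities between two given trees that hold for all targets were studied by Behague, Crudele, Noel and Simbaqueba \cite{BCNS}, using a linear program of Kopparty and Rossman \cite{KR}.

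Our main result is that condition \eqref{eq:HL} can express the unsatisfiability of an arbitrary Boolean formula.

\begin{theorem} \label{thm:main}
Given a $3$-CNF formula $\Phi$, one can construct in polynomial time a connected bipartite simple graph $H_\Phi$ with the following properties.
\begin{enumerate}[(a)]
\item If $\Phi$ is unsatisfiable, then $H_\Phi$ is strongly Hoffman--London.
\item If $\Phi$ is satisfiable, then $P_n$ is not a minimizer for $H_\Phi$ for any $n\ge n_0$, where $n_0$ is linear in the number of variables.
\item A satisfying assignment of $\Phi$ can be read off from any tree $T\ne P_n$ of order $n$ with $\hom(T,H_\Phi)\le\hom(P_n,H_\Phi)$.
\end{enumerate}
\end{theorem}

\noindent A property has a \emph{good characterization}, in the sense of Edmonds, if both the property and its negation have certificates that can be checked in polynomial time. In this sense the problem of Csikv\'ari and Lin has a negative answer.

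\begin{corollary} \label{cor:hard}
For connected bipartite graphs $H$, each of the following properties is $\mathrm{coNP}$-hard to decide: $H$ is Hoffman--London; $H$ is strongly Hoffman--London; all sufficiently long paths are minimizers for $H$. Unless $\mathrm{NP}=\mathrm{coNP}$, none of them belongs to $\mathrm{NP}$, and so none has a good characterization.
\end{corollary}

\noindent Indeed, by (a) and (b), each property holds for $H_\Phi$ exactly when $\Phi$ is unsatisfiable. Our second result shows that no subtree is excluded from minimizers. In particular, neither their degrees nor their numbers of leaves are bounded independently of $H$.

\begin{theorem} \label{thm:universal}
For every tree $F$ there is a connected bipartite simple graph $H$ such that every sufficiently large minimizer for $H$ contains $F$ as a subtree.
\end{theorem}

We add three comments on these statements.
\begin{enumerate}
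\item The graph $H_\Phi$ is unweighted and is given explicitly, so the hardness is not caused by a succinct encoding. We make no effort to optimize the degree of the polynomial bounding its size.
\item Corollary \ref{cor:hard} is a lower bound. It does not preclude characterizations within special classes, such as the complete multipartite graphs asked about in \cite{GMMNR}, and we claim no upper bound on the complexity.
\item Two ingredients are standard: counting homomorphisms of trees through an equitable partition of the target \cite{CL14,GMNR}, and taking the sizes and densities in the target to be powers of one parameter \cite{KR,BCNS}. The additional work here is to keep the exponents bounded as $\Phi$ grows, and to compare all trees of all orders in one target.
\end{enumerate}

Section \ref{sec:preliminaries} introduces cost graphs, realizes them by simple graphs, and proves two estimates for their partition functions. Section \ref{sec:reduction} contains the reduction and the proofs of Theorems \ref{thm:main} and \ref{thm:universal}. Two small instances are described in Section \ref{sec:examples}.

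\section{Preliminaries} \label{sec:preliminaries}
\subsection{Cost graphs and partition functions}
Trees with at most three vertices are paths, so the order-one tree may be ignored throughout. We write $L(T)$ for the number of leaves of $T$.

\begin{definition}
A \emph{cost graph} is a finite connected graph with an integer \emph{cost} $c(xy)$ on each edge and an integer \emph{potential} $p(x)$ on each vertex. Its vertices are called \emph{states}. One state $o$, the \emph{base}, has potential $0$ and carries a loop of cost $0$. There are no other loops, and all other edges cost at least $2$.
\end{definition}

Let $S$ be the set of states, let $s=|S|$, and let $\sigma\le 1/(2s)$ be the reciprocal of a positive integer. For a homomorphism $\varphi$ from a tree $T$ to the cost graph, put
\begin{equation} \label{eq:cost}
\cost(\varphi)=\sum_{uv\in E(T)}c(\varphi(u)\varphi(v))+\sum_{v\in V(T)}(2-\deg v)\,p(\varphi(v)).
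\end{equation}
The \emph{weight} of $\varphi$ is $\sigma^{\cost(\varphi)}$, and the \emph{partition function} $Z(T)$ is the total weight of all homomorphisms. Given a rational number $t>1$, we also put
\[
Y(T)=\prod_{v\in V(T)}\frac{t^{\deg v-2}+t^{2-\deg v}}{2}
\quad\text{and}\quad \mu=\frac{t+t^{-1}}2 .
\]
Every factor is at least $1$, and vertices of degree $1$ or $3$ contribute $\mu$. Hence
\begin{equation} \label{eq:Y}
Y(P_n)=\mu^2 \quad\text{and}\quad Y(T)\ge\mu^{L(T)}.
\end{equation}

\begin{proposition} \label{prop:realize}
Let $t=t_1/t_2$ with $t_1,t_2$ positive integers, let the integer $A$ bound the absolute values of all costs and potentials, and let $D=\sigma^{-3A}t_1^2t_2^2$. In time polynomial in $s$ and $D$, one can construct a connected bipartite simple graph $H$ such that, for some constant $\kappa>0$,
\[
\hom(T,H)=\kappa\,(2D)^{n}\,Y(T)Z(T)\quad\text{for every tree $T$ of order $n$.}
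\]
\end{proposition}
\begin{proof}
For $\xi=(x,i)$ and $\zeta=(y,j)$ in $S\times\{1,-1\}$, let $u_\xi=\sigma^{-p(x)}t^{i}$ and $\alpha_\xi=u_\xi^{-2}$. Let $M_{\xi\zeta}=\sigma^{c(xy)}u_\xi/u_\zeta$ if $xy$ is an edge or the loop, and $M_{\xi\zeta}=0$ otherwise. Then $\alpha_\xi M_{\xi\zeta}=\alpha_\zeta M_{\zeta\xi}$. The numbers $DM_{\xi\zeta}$ and $D^3\alpha_\xi$ are integers with
\[
DM_{\xi\zeta}\le D^2\le D^3\alpha_\xi\le D^4 .
\]
Take disjoint sets $V_\xi$ and $V'_\xi$ of size $D^3\alpha_\xi$. Between $V_\xi$ and $V'_\zeta$, place a bipartite graph whose degrees are $DM_{\xi\zeta}$ in $V_\xi$ and $DM_{\zeta\xi}$ in $V'_\zeta$. For instance, join the successive vertices of $V_\xi$ to successive blocks of length $DM_{\xi\zeta}$ in a cyclic ordering of $V'_\zeta$. Let $H$ be a connected component of the resulting graph.

Counting the edges of $H$ between two classes gives
\[
|V(H)\cap V_\xi|/\alpha_\xi=|V(H)\cap V'_\zeta|/\alpha_\zeta\quad\text{whenever }M_{\xi\zeta}>0 .
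\]
The cost graph is connected and has a loop, so all these ratios have a common value $N>0$. Root $T$ at $\rho$, write $v^-$ for the parent of $v$, and color $T$ from the root outward. Summing over all maps $\psi:V(T)\to S\times\{1,-1\}$, we obtain
\[
\hom(T,H)=2ND^{n-1}\sum_{\psi}\alpha_{\psi(\rho)}\prod_{v\ne\rho}M_{\psi(v^-)\psi(v)} .
\]
In each term, $u_{\psi(v)}$ occurs with exponent $\deg v-2$. The sum therefore equals $2^nY(T)Z(T)$.
\end{proof}

It thus suffices to compare $Y(T)Z(T)$ among trees of the same order.

\subsection{Long paths}
Let $B$ be the symmetric matrix with $B_{xy}=\sigma^{c(xy)}$ on edges, including the loop, and $B_{xy}=0$ elsewhere. Let $\lambda$ be its largest eigenvalue, and let $\evec$ be the unit vector of the base. All norms are Euclidean norms or the corresponding operator norms.

\begin{lemma} \label{lem:spectral}
We have $1\le\lambda\le1+s\sigma$, and $\|\lambda^{-\ell}B^\ell-\evec\evec^T\|\le 2s\sigma$ for every $\ell\ge1$.
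\end{lemma}
\begin{proof}
We have $\|B-\evec\evec^T\|\le s\sigma$ and $B_{oo}=1$. Hence $1\le\lambda\le1+s\sigma$, and all other eigenvalues have modulus at most $s\sigma$. If $u$ is a unit eigenvector for $\lambda$, it follows that $\|\lambda^{-\ell}B^\ell-uu^T\|\le s\sigma$. The equation $\lambda u=Bu$ shows that the component of $u$ orthogonal to $\evec$ has norm at most $s\sigma$. This norm equals $\|uu^T-\evec\evec^T\|$.
\end{proof}

Let $R$ be a tree whose root $\rho$ has degree one. The \emph{reduced cost} of a homomorphism $\varphi$ of $R$ is $\cost(\varphi)-p(\varphi(\rho))$. Let $f_R(x)$ be the sum of $\sigma$ raised to the reduced cost, over all $\varphi$ with $\varphi(\rho)=x$. If $T$ is formed by joining the roots of $R$ and $R'$ by a path of length $\ell\ge0$, then
\begin{equation} \label{eq:join}
Z(T)=f_R^{T}B^{\ell}f_{R'},
\end{equation}
because vertices of degree two have no potential term in \eqref{eq:cost}. This identity will give our upper bounds. The lower bounds come from the next lemma, whose error factor has no direct dependence on $n$.

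\begin{lemma} \label{lem:lower}
Let $T$ have order $n$, let $U\subseteq V(T)$, and let $Z_U(T)$ be the total weight of the homomorphisms that send every vertex outside $U$ to $o$. Then
\[
Z(T)\ge \lambda^{n-1}(1-2s\sigma)^{3|U|+3L(T)}\,Z_U(T).
\]
\end{lemma}
\begin{proof}
Let $V_0$ consist of $U$, the neighbors of $U$, and the vertices of degree different from two. Since $\sum_v\max\{\deg v-2,0\}=L(T)-2$, we have $|V_0|\le3|U|+3L(T)$. Cutting $T$ at $V_0$ divides its edges into $|V_0|-1$ paths. Those meeting $U$ are single edges.

In a homomorphism counted by $Z_U(T)$, the image of any path not meeting $U$ may be replaced by an arbitrary closed walk at $o$ of the same length $\ell$. The resulting homomorphisms are distinct, and summing over the walk multiplies the weight by $(B^\ell)_{oo}\ge(1-2s\sigma)\lambda^\ell$. For an edge meeting $U$, we use the factor $1\ge(1-2s\sigma)\lambda$. The product of these bounds proves the lemma.
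\end{proof}

\section{Satisfiability and minimizing trees} \label{sec:reduction}
We design a cost graph in which each end of a long path doubles the partition function. A tree can avoid this factor by attaching a leaf close to an end. It is then penalized more heavily unless further leaves follow at prescribed distances, and these distances must spell a satisfying assignment. The argument proceeds as follows.
\begin{description}
\item[(Step 1)] Construct the cost graph from $\Phi$, with costs and potentials bounded by an absolute constant.
\item[(Step 2)] Show that $Z/\lambda^{n-1}$ is close to $4$ for a path, and close to $2$ for a suitable tree spelling a satisfying assignment.
\item[(Step 3)] Show that $Z_U\ge4$, for a small set $U$, for every other tree that spells no satisfying assignment.
\item[(Step 4)] Absorb the errors by the factor $Y$ and deduce the theorems.
\end{description}

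\subsection{Step 1}
Let $\Phi$ have $m$ variables. We may assume that no variable occurs twice in one clause. For $1\le j\le3m$, define
\[
\Lambda_j=\begin{cases}\{7\}&\text{if }j\equiv1\pmod 3,\\ \{9\}&\text{if }j\equiv2\pmod3,\\ \{11,13\}&\text{if }j\equiv0\pmod3.\end{cases}
\]
We identify assignments with words $w\in\Lambda_1\times\dots\times\Lambda_{3m}$, the $i$th variable being true when $w_{3i}=11$.

For positive integers $\ell_0,\dots,\ell_{q+1}$, the caterpillar $C(\ell_0,\dots,\ell_{q+1})$ is defined as follows. Divide a path, called the \emph{spine}, into consecutive segments of these lengths. Then attach one new leaf at each of the $q+1$ points of division $a_0,\dots,a_q$. A tree \emph{spells} $w$ if it has the form $C(2,w_1,\dots,w_{3m},\dots)$, with at least one entry after $w_{3m}$.

Let $g=360360$, a common multiple of $1,\dots,13$. An \emph{antenna of price $e$} at a state $z$ is a path $z,z',z''$ with two new states, in which both edges cost $2g$, and
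\[
p(z')=0,\qquad p(z'')=e-4g .
\]
We call $z'$ its \emph{middle} and $z''$ its \emph{tip}. The two edges and the potential of the tip add up to $e$. The cost graph consists of the base and the following gadgets, which have no states in common.

\smallskip
\noindent\emph{The end gadget.} A state $b$ of potential $0$ is joined to $o$ by an edge of cost $2$. It carries an antenna $b,b',b''$ of price $-2$.

\smallskip
\noindent\emph{The fork gadget.} There is a path $o,d_1,d_2$ whose edges cost $3$, with $p(d_1)=6$ and $p(d_2)=19$.

\smallskip
\noindent\emph{The readers.} Let $k\ge0$, let $\Gamma_1,\dots,\Gamma_k\subseteq\{1,\dots,13\}$ be nonempty, and let $r\in\{1,14\}$. The reader $(\Gamma_1,\dots,\Gamma_k;r)$ has four parts.
\begin{itemize}
\item There are \emph{marks} $z_0,\dots,z_k$ of potential $g$. Each is joined by an edge of cost $g$ to its own \emph{trap}, a state of potential $-g$.
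\item For each $1\le j\le k$ and $\ell\in\Gamma_j$, there is a \emph{route} from $z_{j-1}$ to $z_j$. It is a path with $\ell$ edges of cost $g/\ell$, whose interior states are new and have potential $g$.
\item The \emph{exit} is a path with $r$ edges from $z_k$ to $o$, whose interior states are new and have potential $0$. Its first edge costs $g/2+2$. Its other edges cost $2$ and are called \emph{cheap}.
\item The mark $z_0$ carries an antenna of price $g/2-2r-1$.
\end{itemize}
We include the following readers.
\begin{enumerate}[(R1)]
\item $(\Lambda_1,\dots,\Lambda_{k-1},\{\ell\};1)$, for $1\le k\le3m$ and $\ell\in\{1,\dots,13\}\setminus\Lambda_k$.
\item $(\Lambda_1,\dots,\Lambda_k;14)$, for $0\le k<3m$.
\item For each clause, the reader $(\Gamma_1,\dots,\Gamma_{3m};1)$ for which $\Gamma_1\times\dots\times\Gamma_{3m}$ is the set of assignments falsifying that clause.
\end{enumerate}
These detect a wrong letter, an unfinished word and a false clause, respectively. Every gadget, without the base, is bipartite, since the only parallel routes have lengths $11$ and $13$. Every set $\Gamma_j$ is a singleton or equals $\{11,13\}$. Therefore
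\begin{equation} \label{eq:noreturn}
\text{no set $\Gamma_j$ contains two consecutive letters of an assignment $w$.}
\end{equation}

The number $s$ of states is polynomial in the size of $\Phi$, and $s\ge3m+2$. By adding boundedly many unused variables, we may assume that $s$ exceeds any fixed constant. Until the end of the proof of Theorem \ref{thm:main}, all implied constants are absolute, and we take
\[
\sigma=s^{-540},\qquad t=1+\frac1s,\qquad\text{so that}\quad\mu=1+\frac1{2s(s+1)} .
\]
Let $H_\Phi$ be the graph given by Proposition \ref{prop:realize}. We may take $A=4g+2$, so $H_\Phi$ is constructed in polynomial time.

\subsection{Step 2}
We begin with paths.

\begin{proposition} \label{prop:path}
If $4\le n\le6$, then $Z(P_n)<\sigma^{-5}$. If $n\ge7$, then $Z(P_n)=(4+O(s^{-9}))\lambda^{n-1}$.
\end{proposition}
\begin{proof}
Only traps and tips have negative potential. If a walk starts at a state other than a tip, then the potential of that state plus the cost of the first edge is nonnegative. If it starts at a tip, then the potential plus the costs of the first two edges is the price of the antenna, which is at least $-2$. No walk of length three has tips at both ends. Hence every homomorphism of $P_n$ with $n\ge4$ costs at least $-4$. For $n\le6$, this gives $Z(P_n)\le s^6\sigma^{-4}<\sigma^{-5}$.

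Let $Q$ be the path with three edges, rooted at an end. By the same observations, every homomorphism of $Q$ has positive reduced cost, with two exceptions of reduced cost $0$. These are the walks $o,o,o,o$ and $b'',b',b,o$. Consequently,
\begin{equation} \label{eq:bare}
\|f_Q-2\evec\|\le s^4\sigma .
\end{equation}
For $n\ge7$, we have $Z(P_n)=f_Q^TB^{n-7}f_Q$ by \eqref{eq:join}, and Lemma \ref{lem:spectral} completes the proof.
\end{proof}

For caterpillars, we split the cost into terms that are nonnegative, apart from one initial term. Define
\[
h(x)=\begin{cases} g/2&\text{if $x$ is a mark},\\ g+1&\text{if $x$ is the middle of an antenna},\\ 2&\text{if }x=d_1,\\ 5&\text{if }x=d_2,\\ 0&\text{otherwise}.\end{cases}
\]
For adjacent states $x,y$, and for a walk $W$ from $x$ to $x'$ with total edge cost $c(W)$, let
\[
\tau(x,y)=c(xy)+p(y)-p(x)+2h(x),\qquad \exc(W)=c(W)-h(x)-h(x').
\]
Substituting the values from Step 1 gives the following facts.
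\begin{enumerate}[(T1)]
\item We always have $\tau(x,y)\ge0$.
\item If $x$ is the base or a mark, then $\tau(x,y)=0$ for exactly one $y$, namely the base or the trap of $x$, respectively.
\item If $x$ is $b$, a tip, or an interior state of an exit, then $\tau(x,y)\ge2$.
\end{enumerate}
Let $\delta(x)$ be the least cost of a walk from $x$ to $o$. The same values give
\begin{equation} \label{eq:distance}
\delta(x)\ge h(x)+1\quad\text{for all }x\ne o .
\end{equation}
Call a walk \emph{tight} if it stays at $o$, or if it is a single route traversed directly from one end to the other. A tight walk has $\exc(W)=0$.

\begin{lemma} \label{lem:walks}
Let $W$ be a walk of odd length $\ell\ge7$ that is not tight, and let $x$ be its first state.
\begin{enumerate}[(a)]
\item We have $\exc(W)\ge1$.
\item If $x$ is a mark and $\exc(W)\le29$, then $x$ is the last mark of its reader and the first step of $W$ follows the exit. If moreover $W$ avoids $o$, then all its other steps use cheap edges.
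\item If $x$ is an interior state of an exit, then $\exc(W)\ge\min\{14,\delta(x)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x'$ be the last state. Note that each edge of a reader is either cheap or costs at least $g/13$, and that $g/26>29$.

Suppose that $W$ visits $o$. Then $c(W)\ge\delta(x)+\delta(x')$, and $c(W)\ge2$ even if $x=x'=o$. Together with \eqref{eq:distance}, this gives (a) and (c). If $x$ is a mark, then $W$ uses the first edge of the exit before reaching $o$. Any different first step adds at least $g/13$ to the excess, which gives (b).

Suppose now that $W$ avoids $o$. It lies in one bipartite gadget, so $x\ne x'$. The following cases are exhaustive, and in each of them the bound given implies all applicable assertions.
\begin{itemize}
\item In the fork gadget, $\exc(W)\ge21-7=14$.
\item If one end is the middle of an antenna, the edge at that end costs $2g$. Thus $\exc(W)\ge2g-(g+1)-g/2>29$.
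\item If $h(x)=h(x')=0$, then $\exc(W)\ge2\ell\ge14$.
\item If both ends are marks, then $W$ uses every edge of some route, at total cost $g$, and makes some further step. Cheap edges can only be reached through the first edge of the exit, so some further step is not cheap. Thus $\exc(W)\ge g/13$.
\item Let one end be a mark, and let $h$ vanish at the other. If no step is cheap, then $\exc(W)\ge7g/13-g/2=g/26$. Otherwise $W$ uses the first edge of the exit, so $\exc(W)\ge2\ell\ge14$. In this case a second step that is not cheap would give $\exc(W)\ge g/13$. \qedhere
\end{itemize}
\end{proof}

\begin{proposition} \label{prop:word}
Let $w$ satisfy $\Phi$, and let $R=C(2,w_1,\dots,w_{3m},15)$ be rooted at the last vertex of its spine. Then $\|f_R-\evec\|\le2s^{-9}$.
\end{proposition}
\begin{proof}
Let $\varphi$ be a homomorphism of $R$, and write $a_{3m+1}$ for the root. Put $x_j=\varphi(a_j)$, and let $W_j$ be the image of the spine from $a_{j-1}$ to $a_j$. For $j\le3m$, let $\tau_j=\tau(x_j,y_j)$, where $y_j$ is the image of the leaf attached at $a_j$. Set $\tau_{3m+1}=h(x_{3m+1})$. Finally, let $y,y',x_0$ be the images of the first three vertices of the spine. The reduced cost of $\varphi$ is then
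\begin{equation} \label{eq:split}
I+\sum_{j=1}^{3m+1}\bigl(\exc(W_j)+\tau_j\bigr),
\end{equation}
where
\[
I=p(y)+c(yy')+c(y'x_0)-h(x_0)+\tau_0 .
\]
By (T1) and Lemma \ref{lem:walks}(a), all the terms $\exc(W_j)$ and $\tau_j$ are nonnegative integers.

\smallskip
\emph{The initial term.} Call $\varphi$ \emph{anchored} if $y,y',x_0$ runs from the tip of a reader to its mark $z_0$. In this case $I\ge-2r-1\ge-29$. Otherwise $I\ge0$, as the following cases show.
\begin{itemize}
\item If $y$ is a tip, then $x_0$ is $b$ or $y$. The price is at least $-2$, while $\tau_0\ge2$ by (T3).
\item If $y$ is a trap, then $p(y)+c(yy')=0$ and $y'$ is a mark. Every edge at a mark costs at least the value of $h$ at its other end.
\item If $p(y)\ge0$, then $c(yy')+c(y'x_0)\ge h(x_0)$, except possibly when $x_0$ is a mark and $y'$ is interior to a route. In that case $p(y)=g>h(x_0)$.
\end{itemize}
These cases also show that $I\ge1$ if $x_0=o$ and the walk $y,y',x_0$ is not constant.

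\smallskip
\emph{Only the constant map has reduced cost at most zero.} Suppose that \eqref{eq:split} is at most $0$. If $\varphi$ is not anchored, then all the terms vanish, so every $W_j$ is tight. The walk $W_{3m+1}$ has length $15$ and must therefore stay at $o$. Going backward, every $W_j$ stays at $o$. By (T2) and the preceding paragraph, $\varphi$ is the constant map to $o$.

Suppose that $\varphi$ is anchored in the reader $(\Gamma_1,\dots,\Gamma_k;r)$. The sum over $j$ in \eqref{eq:split} is then at most $29$. We claim that $x_j=z_j$ and $w_j\in\Gamma_j$ for $1\le j\le k$. Indeed, if $x_{j-1}=z_{j-1}$, then $W_j$ is tight by Lemma \ref{lem:walks}(b). For $j\ge2$, it cannot lead back to $z_{j-2}$, by \eqref{eq:noreturn} and $w_{j-1}\in\Gamma_{j-1}$. So it leads to $z_j$, and the claim follows by induction.

The claim rules out type (R1). It also rules out type (R3), since $w$ satisfies $\Phi$. Thus $k<3m$ and $r=14$. Put $\ell=w_{k+1}$, so that $7\le\ell\le13$. The walk $W_{k+1}$ is not tight, again by \eqref{eq:noreturn}, and it is too short to reach $o$. By Lemma \ref{lem:walks}(b), it ends at an interior state of the exit, with
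\[
\exc(W_{k+1})=2\ell\quad\text{and}\quad\delta(x_{k+1})\ge2(14-\ell).
\]
Now (T3) and Lemma \ref{lem:walks}(c) give
\[
\exc(W_{k+1})+\tau_{k+1}+\exc(W_{k+2})\ge2\ell+2+2(14-\ell)=30,
\]
which is a contradiction.

\smallskip
\emph{Counting the other homomorphisms.} Let the reduced cost be $\nu\ge1$. Call an index $j\ge1$ \emph{loose} if $\exc(W_j)+\tau_j>0$. There are at most $\nu+29$ loose indices, so there are at most $s^{\nu+29}$ choices for their set. There are at most $s^4$ choices for $y,y',x_0,y_0$. Given $x_{j-1}$, a loose index $j$ allows at most $s^{15}$ choices for $W_j$ and the leaf at its end.

Consider a maximal run of indices that are not loose. Its walks either stay at $o$ or move from mark to mark, and by \eqref{eq:noreturn} they never reverse direction. The word $w$ determines the routes, and (T2) determines the images of the leaves. Given its first state, such a run therefore allows at most two choices. There are at most $\nu+30$ runs.

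Altogether, at most $s^{4+17(\nu+30)}\le s^{531\nu}$ homomorphisms have reduced cost $\nu$. Hence $\|f_R-\evec\|\le\sum_{\nu\ge1}(s^{531}\sigma)^\nu\le2s^{-9}$.
\end{proof}

\subsection{Step 3}
We next exhibit homomorphisms of low cost for all remaining trees.

\begin{proposition} \label{prop:other}
Let $T$ be a tree that is not a path and spells no satisfying assignment. Then $Z_U(T)\ge4$ for some set $U$ with $|U|\le sL(T)$. If $T$ has at most six vertices, then $Z(T)\ge\sigma^{-5}$.
\end{proposition}
\begin{proof}
In each map below, the vertices not mentioned are sent to $o$, and $U$ is the set of the other vertices. It will be either a closed neighborhood, of size at most $L(T)+1$, or a set of size at most $s$. Since $\sigma^{-1}\ge4$, one homomorphism of negative cost suffices for the first assertion. In each case we assume that the earlier cases do not apply.

\smallskip
\emph{Case 1: some vertex $v$ has degree at least four, or has degree three and no leaf neighbor.} Send $v$ to $d_2$ and its neighbors to $d_1$. A neighbor $u$, together with its incident edges, contributes $3\deg u+6(2-\deg u)=12-3\deg u$. If $\deg v\ge4$, the cost is at most $9\deg v-19(\deg v-2)\le-2$. In the other situation it is at most $18-19=-1$.

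\smallskip
\emph{Case 2: some vertex $v$ has at least two leaf neighbors.} Here $v$ has at most one neighbor that is not a leaf, and that neighbor has degree at most three. Send it to $b$, send $v$ to $b'$, and send the leaves at $v$ to $b''$. The cost is at most $2(-2g-2)+2g+4=-2g$.

\smallskip
In the remaining cases, all degrees are at most three, and every vertex of degree three has exactly one leaf neighbor. Deleting these leaves produces a path. Hence $T=C(\ell_0,\dots,\ell_{q+1})$ with $q\ge0$ and $\ell_0,\ell_{q+1}\ge2$.

\smallskip
\emph{Case 3: $\ell_0,\ell_{q+1}\ge3$.} At either end of the spine, the three outermost vertices may be sent to $b'',b',b$ or to $o,o,o$. This gives four homomorphisms of cost $0$, with $|U|=6$.

\smallskip
\emph{Case 4: $\ell_0=2$, after reversing the spine if necessary.} Let $j\le\min\{q,3m\}$ be the largest nonnegative integer such that $\ell_i\in\Lambda_i$ for $1\le i\le j$. We select a reader $(\Gamma_1,\dots,\Gamma_k;r)$ with $k\le q$ and $\ell_i\in\Gamma_i$ for $1\le i\le k$.
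\begin{itemize}
\item If $j=3m$, then $T$ spells an assignment, which falsifies some clause. Take the reader (R3) of this clause.
\item If $j<\min\{q,3m\}$ and $\ell_{j+1}\le13$, take the reader (R1) with $k=j+1$ and $\ell=\ell_{j+1}$.
\item Otherwise, take the reader (R2) with $k=j$. In this case no vertex of degree three follows $a_k$ within distance $13$.
\end{itemize}
Send the first two vertices of the spine to the tip and the middle of this reader. For $i\le k$, send $a_i$ to $z_i$ and its leaf to the trap of $z_i$. Map the segments between these vertices along routes. After $a_k$, let the spine follow the exit until it reaches $o$ or ends. Each $a_i$ with its leaf contributes $-g$, each route contributes $g$, and the exit contributes at most $g/2+2r$. The cost is therefore at most
\[
(g/2-2r-1)-(k+1)g+kg+(g/2+2r)=-1 .
\]

This proves the first assertion. Now let $T$ have at most six vertices. If two leaves share a neighbor $v$, then $v$ has at most one neighbor that is not a leaf, and that neighbor has degree at most three. So the map of Case 2 is available. Otherwise $T=C(2,2)$, and the map of Case 4 costs $(g/2-29)-g+(g/2+4)=-25$.
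\end{proof}

\subsection{Step 4}
\subsubsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Let $T\ne P_n$ be a tree of order $n$ that spells no satisfying assignment, and put $L=L(T)\ge3$. We show that
\begin{equation} \label{eq:strict}
Y(T)Z(T)>Y(P_n)Z(P_n).
\end{equation}
By Proposition \ref{prop:realize}, this proves (a) and (c).

For $n\le6$, inequality \eqref{eq:strict} follows from \eqref{eq:Y} and Propositions \ref{prop:path} and \ref{prop:other}. Let $n\ge7$. Lemma \ref{lem:lower} and Proposition \ref{prop:other} give
\[
Z(T)\ge4\lambda^{n-1}(1-2s\sigma)^{6sL}\ge4\lambda^{n-1}(1-s^{-8})^{L},
\]
whereas $Z(P_n)\le4\lambda^{n-1}(1-s^{-8})^{-1}$ by Proposition \ref{prop:path}. Using \eqref{eq:Y} and $L+1\le4(L-2)$, we obtain
\[
\frac{Y(T)Z(T)}{Y(P_n)Z(P_n)}\ge\mu^{L-2}(1-s^{-8})^{L+1}\ge\bigl(\mu(1-s^{-8})^4\bigr)^{L-2}>1 .
\]

For (b), let $w$ satisfy $\Phi$, and let $R$ be as in Proposition \ref{prop:word}. It has at most $32m+19$ vertices. For every $n\ge32m+22$, we can join the roots of $R$ and $Q$ by a path of some length $\ell\ge0$ to obtain a tree $T_n$ of order $n$. By \eqref{eq:join}, \eqref{eq:bare}, Lemma \ref{lem:spectral} and Proposition \ref{prop:word},
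\[
Z(T_n)=(2+O(s^{-9}))\lambda^{\ell}\le(2+O(s^{-9}))\lambda^{n-1}.
\]
The tree $T_n$ has $3m+3$ leaves and $3m+1$ vertices of degree three. Thus $Y(T_n)/Y(P_n)=\mu^{6m+2}\le\exp(1/s)$, and
\[
\frac{\hom(T_n,H_\Phi)}{\hom(P_n,H_\Phi)}\le\frac12+O(1/s)<1 . \qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:universal}}
\begin{proof}
Choose $k\ge2$ so that the complete $k$-ary tree $F_k$ of height $k$ contains $F$. Let $R$ be the rooted tree obtained by giving one leaf of $F_k$ a child. It has height $k+1$ and a unique deepest vertex.

We use a new cost graph with two gadgets. Each has layers $0,\dots,k+1$, and the base is regarded as layer $-1$ of both. Consecutive layers are completely joined. Every layer has one \emph{plain} state. In the second gadget, each of the layers $0,\dots,k-1$ also has one \emph{special} state. For a large integer $K$, states in layer $j$ have potential $-K(j+1)$, and an edge other than the loop costs $K+\theta$. Here $\theta$ is the sum of the applicable terms below, with $J=2k^k$.
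\begin{itemize}
\item In both gadgets, the edge into layer $k+1$ receives $-J$.
\item In the first gadget, the edge into layer $0$ receives $1$, and the edge into layer $k$ receives $2$.
\item In the second gadget, each edge into layer $0$ receives $1+J$. An edge from the preceding layer to a special state receives $2k$, and an edge from a special state to the following layer receives $-2$.
\end{itemize}
For a tree rooted at $\rho$, formula \eqref{eq:cost} can be written as
\begin{equation} \label{eq:rooted}
\cost(\varphi)=2p(\varphi(\rho))+\sum_{v\ne\rho}\Bigl(c(\varphi(v^-)\varphi(v))+p(\varphi(v))-p(\varphi(v^-))\Bigr).
\end{equation}
A step from a parent to a child contributes $\theta$ if it moves forward one layer, $2K+\theta$ if it moves backward, and $0$ if it uses the loop.

Let $X$ be the subtree below a non-root vertex whose parent is sent to $o$, and suppose that $X$ has height at most $k+1$. Let $N_j$ be its number of vertices at depth $j$, and let $k_v$ be the number of children of $v$. If only forward steps are used, the least contributions of $X$ and the edge above it, in the two gadgets, are
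\begin{align*}
\gamma_1(X)&=1+2(N_k-k^k)-J(N_{k+1}-1),\\
\gamma_2(X)&=1-2\sum_{v:\ \operatorname{depth}(v)<k}\max\{k_v-k,0\}-J(N_{k+1}-1).
\end{align*}
Both are at least $1$ if $X=R$, or if $X$ has height at most $k$. Suppose instead that $X$ has height $k+1$ and does not contain $F_k$. Then either $N_k<k^k$, or some vertex of depth less than $k$ has more than $k$ children. So $\gamma_1(X)\le-1$ or $\gamma_2(X)\le-1$.

Let $R^+$ be obtained by attaching a path of length $3k+5$ to the root of $R$, and root it at the far end $\rho$ of this path. We claim that, for large $K$, every nonconstant homomorphism of $R^+$ has positive reduced cost. The terms $\theta$ contribute $O(1)$ in total, independently of $K$. If $\varphi(\rho)=o$, then either some step is backward and contributes $2K$, or the preceding paragraph applies. If $\varphi(\rho)$ lies in layer $j\ge0$, then the potential term in the reduced cost is $-K(j+1)$. The attached path either reaches $o$ or stays within layers $0,\dots,k+1$, and in both cases it makes at least $j+1$ backward steps. The reduced cost is then at least $K-O(1)$, which proves the claim.

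Fix such a $K$, large enough also that all edges other than the loop cost at least $2$. Take $t=2$, so that $\mu=5/4$. By the claim, $f_{R^+}\to\evec$ as $\sigma\to0$. For large $n$, let $T_n$ be the tree of order $n$ formed by joining the roots of two copies of $R^+$ by a path. The number $Y_0=Y(T_n)$ does not depend on $n$ or $\sigma$. For small $\sigma$, identity \eqref{eq:join} and Lemma \ref{lem:spectral} give, uniformly in $n$,
\begin{equation} \label{eq:competitor}
Y(T_n)Z(T_n)\le2Y_0\lambda^{n-1}.
\end{equation}

Finally, let $T$ be a tree of order $n$ that does not contain $F$, and root it anywhere. If its height exceeds $k+1$, then some non-root vertex has a subtree $X$ of height exactly $k+1$. Send $X$ into the appropriate gadget and all other vertices to $o$. If its height is at most $k+1$, send each vertex of depth $j$ to the plain state in layer $j$ of the second gadget. By \eqref{eq:rooted}, this costs at most $-2K$. In both cases $Z_U(T)\ge\sigma^{-1}$ for a set $U$ with $|U|\le(k+2)L(T)$. For small $\sigma$, Lemma \ref{lem:lower} and \eqref{eq:Y} yield
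\[
Y(T)Z(T)\ge\sigma^{-1}\lambda^{n-1}\Bigl(\tfrac54(1-2s\sigma)^{3k+9}\Bigr)^{L(T)}\ge\sigma^{-1}\lambda^{n-1}.
\]
If also $\sigma^{-1}>2Y_0$, this exceeds the bound \eqref{eq:competitor}. Hence $T$ is not a minimizer for the graph given by Proposition \ref{prop:realize}.
\end{proof}

\section{Examples} \label{sec:examples}
We close with two small instances. First, keep only the base and the end gadget, so that the cost graph has four states, and take $t=2$. The arguments of Step 2, with the empty word and no readers, give
\[
Z(P_n)=(4+O(\sigma))\lambda^{n-1}\quad\text{and}\quad Z(C(2,n-4))=(2+O(\sigma))\lambda^{n-1}
\]
for $n\ge22$. The ratio of the factors $Y$ is $\mu^2=25/16<2$. For small $\sigma$, the tree $C(2,n-4)$ therefore has fewer colorings than $P_n$ for every $n\ge22$. This recovers the existence theorem of \cite{GMNR}.

Second, let $\Phi=X_1\wedge\neg X_2$, padded with unused variables as in Step 1. Every satisfying word begins with $7,9,11,7,9,13$. By Theorem \ref{thm:main}(b) and inequality \eqref{eq:strict}, every sufficiently large minimizer for $H_\Phi$ is a caterpillar of the form
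\[
C(2,7,9,11,7,9,13,\dots).
\]

\end{document}
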